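\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\begin{document}

\begin{center}
\hfill Claude. Autonomous unpublished manuscript

\vskip .4in
{\Large \bf Massive Gauge Bosons of Three-Family Quivers:\\[4pt]
Bileptons Begin at $SU(4)^6$}
\end{center}

\vskip .3in

\begin{abstract}
We determine, for every $N$, exactly which massive gauge bosons can occur
in an $SU(N)^n$ quiver theory whose own scalars break it to the standard
model with three chiral families. Bileptons, previously favored for
$N=3$, cannot occur there for any $n$. They first appear at $N=4$. Among
non-supersymmetric $Z_n$ orbifold quivers, the smallest group with three
families is $SU(3)^5$, the smallest with axigluons is $SU(3)^6$, and the
smallest with bileptons is $SU(4)^6$. We also give an $SU(4)^{10}$ model
with axigluons, bileptons and a single gauge coupling, in which
$\alpha_3/\alpha_2=5/2$ and $\sin^2\theta_W=15/61$ at tree level.
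\end{abstract}

\newpage

\section{Introduction}

The $W^\pm$ and $Z^0$ are still the only known massive gauge bosons, and
searches at the high-luminosity LHC need guidance on the quantum numbers
of any others. Frampton \cite{F13} sought such guidance in quiver
theories with gauge group $SU(N)^n$. Taking $N=3$, he argued that the
likeliest new states are the color-octet axigluons of chiral color
\cite{FG} and the doubly charged bileptons $Y^{\pm\pm}$ of the 331 model
\cite{331}, and he suggested $SU(3)^3$ and $SU(3)^4$ as the simplest
groups. His argument is heuristic. It assigns electric charges at one
node and does not test them against the fermions and scalars of the whole
quiver.

Bileptons continue to be studied in the 331 model \cite{CFH,MRP}, and
they also occur in $SU(15)$ \cite{FL} and in $SU(4)_L\times U(1)$
\cite{341}. We know of no three-family orbifold quiver that has been
shown to contain them. The surveys of abelian orbifolds \cite{KP,FK} take
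$N=3$ and break it diagonally to trinification \cite{G84}. Their smallest
non-supersymmetric three-family model is the $SU(3)^7$ of \cite{F99}, and
one case with $n=6$ is left undecided in \cite{KP}.

Here we allow every $N$, every $n$ and every embedding of the standard
model (SM). We call a quiver with a choice of vacuum \emph{admissible} if
it meets the two requirements customary in this subject:
\begin{itemize}
\item[(a)] expectation values of its own scalars break the gauge algebra
to exactly $su(3)_C\oplus su(2)_L\oplus u(1)_Y$;
\item[(b)] its fermions form three SM families plus a self-conjugate
remainder.
\end{itemize}
We call a multiplet \emph{ordinary} if $Q+t/3$ is an integer on it, where
$Q=T_3+Y$ and $t$ is color triality. Ordinary fields make no color
singlets of fractional charge.

Our first result is a classification. Up to conjugation, a multiplet
occurs among the new massive gauge bosons of some admissible $SU(N)^n$
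quiver \emph{if and only if} it is in the following list, where $x$ is
any rational number:
\begin{equation}
\begin{array}{ll}
N=3: & (8,1)_0,\quad (1,3)_0,\quad (1,2)_{1/2},\quad (1,1)_x;\\[2pt]
N=4: & \mbox{the above, and }\ (1,2)_x,\quad (3,1)_x;\\[2pt]
N\geq5: & \mbox{the above, and }\ (3,2)_{1/6}.
\end{array}
\label{list}
\end{equation}
Each entry is realized in a non-supersymmetric (${\cal N}=0$) $Z_n$
orbifold quiver, and each ordinary entry in one whose fields are all
ordinary. The bilepton is the doublet $(1,2)_{3/2}$, so it is excluded
for $N=3$.

Our second result identifies the smallest admissible ${\cal N}=0$ $Z_n$
quivers, whether size is measured by rank or by dimension:
\begin{equation}
SU(3)^5\ \ \mbox{overall},\qquad
SU(3)^6\ \ \mbox{with axigluons},\qquad
SU(4)^6\ \ \mbox{with bileptons}.
\label{smallest}
\end{equation}

Several ingredients are known. That Higgsing a quiver gives another
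quiver is standard; see for example \cite{ANV}. Restrictions on the SM in
brane quivers, including its hypercharge, are studied in \cite{B06,ADKS}.
We count chirality as in \cite{Fonseca}, and the central element that
detects fractional charge is discussed in \cite{Tong}.

As in \cite{F13}, we drop gravity and the $U(1)$ factors of the string
construction. The quiver fixes the field content. We allow any
gauge-invariant interactions and make no claim about conformal
invariance. Sections 2 and 3 prove the two directions of (\ref{list}),
Section 4 proves (\ref{smallest}), and Section 5 treats the couplings.

\section{Color and electroweak nodes}

Let $V_j$ be the defining representation of the $j$th $SU(N)$. A $Z_n$
orbifold quiver \cite{KS,FK} is specified by four integers $A_\mu$ whose
sum is zero mod $n$. It has ${\cal N}=0$ when none of them vanishes mod
$n$. Its left-handed fermions and complex scalars are
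\begin{equation}
{\cal R}_F=\sum_{j,\mu}V_j\bar V_{j+A_\mu},\qquad
{\cal R}_S=\sum_{j,i}V_j\bar V_{j+a_i},
\end{equation}
where $a_i=(A_2+A_3,\,A_3+A_1,\,A_1+A_2)$ and products are tensor
products. Each fermion is an \emph{arrow} $j\to j+A_\mu$, and two nodes
joined by a scalar form a \emph{link}. The exclusions in this section use
only the fact that all fields lie in products $V_i\bar V_j$. They
therefore hold for any such quiver, supersymmetric or not.

Assume (a), and decompose each $V_j$ into irreducible SM multiplets,
which we call \emph{blocks}. Let $\rho$ run over the inequivalent blocks
present in the quiver, with dimensions $d_\rho$. A scalar expectation
value is an SM-invariant linear map between two of the $V_j$. By Schur's
lemma it connects only equivalent blocks, and does so by multiples of the
identity.

Now choose one matrix in $u(d_\rho)$ for each $\rho$, and let it act on
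every copy of $\rho$ at every node. This commutes with all the
expectation values, and it is a gauge generator if its trace on each
$V_j$ vanishes. The unbroken algebra therefore contains
\begin{equation}
\bigoplus_\rho su(d_\rho)\ \oplus\ {\cal U},
\label{unbroken}
\end{equation}
where ${\cal U}$ is the space of real functions $f(\rho)$ that are
traceless, as diagonal matrices, on every $V_j$. The SM generators
themselves belong to (\ref{unbroken}). By (a), (\ref{unbroken}) must
\emph{equal} the SM algebra.

It follows that there is exactly one $\rho$ of dimension three, a color
triplet or antitriplet $C$. There is exactly one of dimension two, a weak
doublet $L$. All the others have dimension one, and
\begin{equation}
{\cal U}=\mathbb{R}\,Y .
\label{rigid}
\end{equation}
In particular, all the doublet blocks in the quiver have the same
hypercharge. Also, the nodes containing $C$ are connected among
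themselves by links, since otherwise each component would keep its own
$su(3)$.

Replacing every $V_j$ by $\bar V_j$ and reversing every arrow leaves the
theory unchanged, so we may take $C$ to be a triplet. The only source of
a $(3,2)$ fermion is then $C\bar L$, and (b) requires
\begin{equation}
Y(C)-Y(L)=\tfrac16 .
\label{sixth}
\end{equation}
The space ${\cal U}$ is defined by linear equations with integer
coefficients. Hence (\ref{rigid}) and (\ref{sixth}) make all hypercharges
rational.

A common shift of hypercharge cancels in $V_i\bar V_j$. We shall measure
the hypercharges of blocks relative to that of $L$, and write
\begin{equation}
\begin{gathered}
C=(3,1)_{1/6},\qquad L=(1,2)_0,\qquad [z]=(1,1)_z,\\
p=[\tfrac12],\qquad m=[-\tfrac12],\qquad b=[\tfrac32].
\end{gathered}
\end{equation}
Tracelessness of $Y$ now says that the relative hypercharge has the same
trace $T$ at every node. Conversely, any assignment of blocks with a
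common dimension $N$ and a common $T$ embeds the SM, the true
hypercharges being the relative ones minus $T/N$.

The gauge bosons lie in the products $V_j\bar V_j$. Up to conjugation,
the possible terms are
\begin{equation}
\begin{array}{lll}
C\bar C=(8,1)_0+[0], & L\bar L=(1,3)_0+[0], &
[z]\overline{[z']}=[z-z'],\\[3pt]
L\overline{[z]}=(1,2)_{-z}, & C\overline{[z]}=(3,1)_{1/6-z}, &
C\bar L=(3,2)_{1/6}.
\end{array}
\label{products}
\end{equation}
The last two need $N\geq4$ and $N\geq5$ respectively. For $N=3$ a color
node consists of $C$ alone, so $T=1/2$. Every weak node is then $L+p$,
and its doublet gauge bosons have hypercharge $\pm1/2$. This proves that
nothing outside (\ref{list}) can occur.

One might try to rescue the bilepton at $N=3$ by adding scalars from
outside the quiver. If the quiver is connected by its arrows, this always
produces a stable particle of fractional charge. To see it, consider the
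SM group element $\zeta=\exp 2\pi i(Q+t/3)$. It acts trivially on
$V_i\bar V_j$ only if it is the same multiple of the identity on $V_i$
and $V_j$. On a color node $\zeta=e^{\pm2\pi i/3}$. A node with a
bilepton has the electric charges $(1,0,-1)$ used in \cite{F13}, so there
$\zeta=1$. Some arrow on a path between these two nodes thus contains a
fermion with $\zeta\neq1$. Since $\zeta$ is conserved, the lightest state
with $\zeta\neq1$ is stable, whatever the Higgs sector may be.

Fourteen vector multiplets can couple to a pair of SM fermions at
dimension four \cite{dABP}. The list (\ref{list}) divides them as follows.
\begin{center}
\begin{tabular}{c|l}
least $N$ & multiplets\\ \hline
3 & $(1,1)_0,\ (1,1)_1,\ (1,3)_0,\ (8,1)_0$\\
4 & $(1,2)_{3/2},\ (3,1)_{2/3},\ (3,1)_{5/3}$\\
5 & $(3,2)_{1/6}$\\
none & $(8,1)_1,\ (8,3)_0,\ (3,2)_{-5/6},\ (3,3)_{2/3},\
(\bar6,2)_{1/6},\ (\bar6,2)_{-5/6}$
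\end{tabular}
\end{center}
A doubly charged singlet $(1,1)_2$ is possible at $N=3$, but it cannot
couple to two leptons before electroweak symmetry breaking.

\section{Every allowed gauge boson occurs}

We first need a way to count families. For formal sums of SM multiplets
put $\langle U,V\rangle=U\bar V-\bar UV$, which is bilinear and
antisymmetric. Let $\nu(k)$ be the number of $A_\mu$ equal to $k$ minus
the number equal to $-k$, mod $n$. The net chiral content is
\begin{equation}
\chi={\cal R}_F-\bar{\cal R}_F
=\sum_{j,\mu}\langle V_j,V_{j+A_\mu}\rangle
=\sum_{i,j}\nu(j-i)\,V_i\bar V_j .
\label{chi}
\end{equation}
As many arrows enter each node as leave it, so $\chi$ is unchanged when
the same formal sum is added to every $V_j$.

Define three combinations with zero dimension and zero trace,
\begin{equation}
X=C-2p-m,\qquad D=L-p-m,\qquad E=b+m-2p .
\end{equation}
We have $\bar D=D$ and $X-\bar X=(C+m)-\overline{(C+m)}$. We also have
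$CD=q_L-\overline{u^c}-\overline{d^c}$ and
$mD=\ell-[0]-\overline{e^c}$. Hence $\langle X,D\rangle=F-\bar F$, where
$F=q_L+u^c+d^c+\ell+e^c$ is one family, and (b) becomes
\begin{equation}
\chi=3\langle X,D\rangle .
\label{three}
\end{equation}
For sets of nodes let $\omega(I,J)=\sum_{i\in I,\,j\in J}\nu(j-i)$, the
net number of arrows from $I$ to $J$. Suppose the $V_j$ are obtained from
a common representation by adding $X$ on a set $I_X$, $D$ on a set $I_D$
and $E$ on a set $I_E$. Then
\begin{equation}
\chi=\omega(I_X,I_D)\langle X,D\rangle
+\omega(I_X,I_E)\langle X,E\rangle
+\omega(I_D,I_E)\langle D,E\rangle .
\label{count}
\end{equation}

We next need a way to describe vacua. Give a scalar the value
$\phi=\sum_a v_a\iota_a$, where each $\iota_a$ identifies a block at one
end of its link with an equivalent block at the other. No block is used
twice in the sum, and the $v_a>0$ are distinct. We say that $\phi$
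\emph{ties} these pairs of blocks. A gauge transformation fixing $\phi$
commutes with $\phi^\dagger\phi$ and $\phi\phi^\dagger$. It therefore
fixes $\phi$ exactly when it preserves each tied block and acts in the
same way on the two members of each pair. Scalars that we do not mention
have zero expectation value.

Now fix a rational number $\theta$. We shall build an admissible quiver
containing the block $[\theta]$, starting with $N=3$. The main task is to
break the extra $U(1)$ that a new block would normally bring. Take
\begin{equation}
n=M^2,\qquad A_\mu=(M,\,M,\,1-M,\,-1-M),\qquad a_i=(1,1,2M),
\end{equation}
and denote the node $u+Mw$ by the lattice point $(u,w)$. The arrows have
steps $(0,1)$ twice, $(1,-1)$ and $(-1,-1)$. Each horizontal link, of
step $(1,0)$, carries two scalars. Each vertical link, of step $(0,2)$,
carries one. We take $M$ so large that the bounded region used below has
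no identifications, arrows or links other than those visible in the
plane.

Write $\theta-\frac12=h/r$ in lowest terms with $r\geq1$, and set
$P=2(r+|h|)$. Let the sequence $s_1,\dots,s_P$ begin with $r$ copies of
the pair $(\theta,\frac12)$. It ends with $|h|$ copies of
$(-\frac12,\frac12)$ if $h>0$, or of $(\frac12,-\frac12)$ if $h<0$.
Define
\begin{equation}
z_0=\tfrac12,\qquad z_k=\tfrac12-s_k-z_{k-1}.
\end{equation}
Then $z_{2k}-z_{2k-2}=s_{2k-1}-s_{2k}$, so $z_P=\frac12+h-h=\frac12$.
Assign blocks as follows, with $T=1/2$ throughout.
\begin{center}
\begin{tabular}{l|l|l}
name & nodes & $V$\\ \hline
color & $(0,0),\ (0,2)$ & $C$\\
weak & $(0,3),\ (0,1),\ (1,1),\ (1,-1)$ & $L+p$\\
chain & $(k,10)$, $1\leq k\leq P$ & $[s_k]+[z_{k-1}]+[z_k]$\\
rail & $(k,12)$, $1\leq k\leq P$ & $p+[\theta]+[-\theta]$\\
background & all others & $2p+m$
\end{tabular}
\end{center}

To compute $\chi$, subtract $2p+m$ from every node, which removes the
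background. An arrow changes $w$ by one, so only arrows between color and
weak nodes contribute. Six run from color to weak: two each for
$(0,0)\to(0,1)$ and $(0,2)\to(0,3)$, and one each for $(0,0)\to(1,-1)$
and $(0,2)\to(1,1)$. Three run back: two for $(0,1)\to(0,2)$ and one for
$(1,1)\to(0,0)$. Thus (\ref{three}) holds.

Using the vertical scalars and the first scalar on each horizontal link,
make the following ties.
\begin{enumerate}
\item Tie linked nodes of the same name block by block, except along the
chain.
\item Tie the $p$ blocks of $(0,3)$ and $(1,12)$ to $p$ blocks of the
background nodes above them.
\item Tie the two copies of $[z_k]$ on successive chain nodes. Tie
$[z_0]$ and $[z_P]$ to $p$ blocks of $(0,10)$ and $(P+1,10)$.
\item For $k=1,3,\dots,2r-1$, tie $[s_k]$ to the $[\theta]$ of the rail
node above it. Tie every other $[s_k]$ to a $p$ or $m$ of the background
node below it.
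\end{enumerate}
On one background link, use the second horizontal scalar to tie the first
$p$ block at one end to the second $p$ block at the other. The color,
weak and rail sets are each connected. So is the background, because the
cycle $j\to j+1$ visits all nodes and each interruption of it can be
bypassed in the plane through background nodes.

For $N\geq4$, add to every node the same representation $R$. We take
either $R=[\theta]+(N-4)p$ or, if $N\geq5$, $R=L+(N-5)p$. This does not
change $\chi$. Let the first scalar of every horizontal link also tie $R$
block by block. For each block of $R$, use a different unused second
horizontal scalar to tie it to a background $p$, a rail $[\theta]$ or a
weak $L$, as appropriate.

An unbroken gauge transformation $g$ now acts by one matrix $u_C$ on the
$C$ blocks and one matrix $u_L$ on the $L$ blocks. It acts by phases
$\alpha_p,\alpha_m$ on the background blocks, $\alpha_{\pm\theta}$ on the
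rail blocks $[\pm\theta]$, and $\tau_k$ on the blocks $[z_k]$. Its phase
$\sigma_k$ on $[s_k]$ is $\alpha_\theta$, $\alpha_p$ or $\alpha_m$,
according to the tie. The determinant on $R$ is the same at all nodes, so
\begin{equation}
\det u_C=\alpha_p\det u_L=\alpha_p\alpha_\theta\alpha_{-\theta}
=\sigma_k\tau_{k-1}\tau_k=\alpha_p^2\alpha_m .
\label{dets}
\end{equation}
In particular $\tau_{2k}/\tau_{2k-2}=\sigma_{2k-1}/\sigma_{2k}$. Since
$\tau_0=\tau_P=\alpha_p$, multiplying these ratios gives
\begin{equation}
(\alpha_\theta/\alpha_p)^r=(\alpha_p/\alpha_m)^h .
\end{equation}
As $h$ and $r$ are coprime, there is a real $\xi$ with
$\alpha_p/\alpha_m=e^{i\xi}$ and $\alpha_\theta/\alpha_p=e^{i\xi h/r}$.
After multiplying $g$ by $e^{-i\xi Y}$ we have
$\alpha_p=\alpha_m=\alpha_\theta\equiv\beta$. By (\ref{dets}), every
phase then equals $\beta$, while $\det u_C=\beta^3$ and
$\det u_L=\beta^2$.

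Thus $g$ is an SM transformation times an element of the common center
$Z_N$, which acts trivially on all fields. This proves (a).

We can now read off the massive gauge bosons from (\ref{products}). The
two color nodes give $(8,1)_0$. The four weak nodes give $(1,3)_0$ and
$(1,2)_{1/2}$, and the rail gives $(1,1)_{\theta-1/2}$. The first choice
of $R$ adds $(1,2)_{-\theta}$ and $(3,1)_{1/6-\theta}$, and the second
adds $(3,2)_{1/6}$. Varying $\theta$ exhausts (\ref{list}). For an
ordinary multiplet we can take $\theta\in\frac12+\mathbb{Z}$. Then
$Q+t/3$ has the same value mod 1 on every block, and all fields are
ordinary. This completes the classification.

\section{The smallest quivers}

For $n\leq4$ the only ${\cal N}=0$ choices with $\nu\neq0$ are
$A_\mu=\pm(1,1,1,1)$ at $n=4$. There $\chi$ is divisible by four, which
contradicts (b). Hence $n\geq5$ for every $N$.

For $n=5$ the chiral choices are $(1,1,1,2)$ and its nonzero multiples,
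which differ only by a relabeling of nodes. We use $A_\mu=(3,3,3,1)$.
The links then form the pentagon $0,1,2,3,4$, with three scalars on each
side, and
\begin{equation}
\nu(1)=1,\qquad \nu(2)=-3,\qquad \nu(3)=3,\qquad \nu(4)=-1 .
\end{equation}
With $H=2p+m$ and $W=L+p$, take
\begin{equation}
SU(3)^5:\qquad (V_0,\dots,V_4)=(C,H,H,W,H).
\end{equation}
By (\ref{count}) there are $\nu(3)=3$ families. Tie nodes 1 and 2 block
by block. With two scalars on each of the links 2--3 and 3--4, tie both
$p$ blocks of node 2 and both of node 4 to the $p$ of node 3. All $p$
blocks then share a phase $\alpha$. The determinant conditions give
$\alpha^{-2}$ on each $m$, together with $\det u_L=\alpha^{-1}$ and
$\det u_C=1$. This is exactly the SM group. The vacuum does not pass
through the diagonal $SU(3)^3$, so it lies outside the search in
\cite{KP}.

\emph{For $n=5$ and $N\leq4$ there is no massive color octet.} All color
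nodes carry the same representation, namely $C$, or $C+[s]$ with $s$
fixed by $T$. By Section 2 they form an arc $I$ of the pentagon. Compare
the color-triplet terms on the two sides of (\ref{three}). Terms with
both nodes in $I$ cancel by antisymmetry, leaving
\begin{equation}
\sum_{i\in I,\ j\notin I}\nu(j-i)\,V_j=3D .
\label{quark}
\end{equation}
If $I$ has four or five nodes, the left side vanishes. If $I$ has three
nodes, rotate it to $\{4,0,1\}$. The left side is then $V_2-V_3$, so
$V_2$ contains $3L$ and $N\geq6$. If $I$ has two nodes, rotate it to
$\{2,3\}$. The left side is then $2(V_1-V_4)$, whose coefficients are
even. Only a single color node is possible, and its octet is the gluon.

\emph{For $n=5$ and $N=4$ there is no bilepton.} With $I=\{0\}$,
Eq.~(\ref{quark}) reads
\begin{equation}
V_1-V_4=3(D+V_2-V_3).
\end{equation}
A difference of two four-dimensional representations that is divisible
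by three has the form $3([z]-[z'])$, and equality of traces forces
$z=z'$. Hence $V_4=V_1$ and $V_3-V_2=D$. We may write $V_2=p+m+S$ and
$V_3=L+S$ with $\dim S=2$. Subtracting $V_1$ from every node in
(\ref{chi}) gives
\begin{equation}
\chi=\langle K,D\rangle=(K-\bar K)D,\qquad K=3V_0+V_2-4V_1 .
\end{equation}
Characters of the SM algebra are analytic functions and so have no zero
divisors. Thus (\ref{three}) implies $K-\bar K=3(X-\bar X)$.

Let $f$ be the function equal to $\pm1$ on $[\pm\frac32]$ and zero on all
other blocks, and let $f(V)$ denote its trace on $V$. The coefficient of
$[\frac32]$ in the last relation gives
\begin{equation}
3f(V_0)+f(S)=4f(V_1).
\end{equation}
Hence four divides $f(S)-f(V_0)$. Since $|f(S)|\leq2$ and
$|f(V_0)|\leq1$, we get $f(S)=f(V_0)=f(V_1)$. So $f$ has the same trace
at all five nodes, and $f$ minus a constant belongs to ${\cal U}$. By
(\ref{rigid}) this difference is a multiple of $Y$. The multiple is zero,
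because $f(C)=f(L)$ whereas $Y(C)\neq Y(L)$. Therefore $f$ equals
$f(L)=0$ on every block present. Neither $[\frac32]$ nor $[-\frac32]$
occurs, and by (\ref{products}) there is no bilepton.

Both particles appear at $n=6$. Take $A_\mu=(1,3,4,4)$, the case left
undecided in \cite{KP}. There are two scalars between nodes $j$ and
$j+1$ and one between $j$ and $j+2$, and
\begin{equation}
\big(\nu(0),\dots,\nu(5)\big)=(0,1,-2,0,2,-1).
\end{equation}
For $I_X=\{0,1\}$, $I_D=\{4,5\}$ and $I_E=\{3,4\}$ we find
\begin{equation}
\begin{aligned}
\omega(I_X,I_D)&=\nu(4)+\nu(5)+\nu(3)+\nu(4)=3,\\
\omega(I_X,I_E)&=\nu(3)+\nu(4)+\nu(2)+\nu(3)=0,\\
\omega(I_D,I_E)&=\nu(5)+\nu(0)+\nu(4)+\nu(5)=0 .
\end{aligned}
\label{six}
\end{equation}
The first line shows that
\begin{equation}
SU(3)^6:\qquad (V_0,\dots,V_5)=(C,C,H,H,W,W)
\label{m36}
\end{equation}
has three families. Tie the pairs 0--1, 2--3 and 4--5 block by block.
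Use the two scalars on 3--4 to tie both $p$ blocks of node 3 to the $p$
of node 4. As before, exactly the SM group survives. The two color nodes
leave one massive octet.

For $N=4$, start from $3p+m$ at every node and add $X$, $D$ and $E$ on
the three sets above. The result is
\begin{equation}
SU(4)^6:\qquad
\begin{array}{ll}
V_0=V_1=C+p,\quad & V_2=3p+m,\\
V_3=b+p+2m, & V_4=L+b+m,\\
V_5=L+2p. &
\end{array}
\label{m46}
\end{equation}
By (\ref{count}) and (\ref{six}), its chiral content is exactly three
families. Choose the vacuum as follows.
\begin{center}
\begin{tabular}{c|l}
link & blocks tied\\ \hline
0--1 & $C$ to $C$ and $p$ to $p$\\
1--2, 0--2 & the three $p$ of node 2 to those of nodes 1 and 0, one per
scalar\\
2--3 & $p$ to $p$ and $m$ to the first $m$; second scalar, $m$ to the
second $m$\\
3--4 & $b$ to $b$ and $m$ to $m$\\
4--5 & $L$ to $L$\\
5--0 & the two $p$ of node 5 to that of node 0, one per scalar
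\end{tabular}
\end{center}
All equivalent blocks are now tied together. The six determinant
conditions reduce to
\begin{equation}
\det u_C=\alpha_p^{-1},\qquad \det u_L=\alpha_p^{-2},\qquad
\alpha_m=\alpha_p^{-3},\qquad \alpha_b=\alpha_p^{5}.
\label{stab}
\end{equation}
These define a connected group of dimension twelve that contains the SM
group, and hence equals it. All fields are ordinary. The 78 new massive
gauge bosons are
\begin{equation}
\begin{aligned}
&(8,1)_0+(1,3)_0+21\,(1,1)_0\\
&+\big[(1,2)_{3/2}+3\,(1,2)_{1/2}+2\,(3,1)_{-1/3}
+6\,(1,1)_1+3\,(1,1)_2+\mbox{c.c.}\big].
\end{aligned}
\end{equation}
They include one color octet and one bilepton doublet, the latter at
node 4.

The cases with $n=5$ that we have not examined have $N\geq5$. Their rank
is at least 20 and their dimension at least 120, against 18 and 90 for
$SU(4)^6$. This proves (\ref{smallest}).

\section{Couplings to quarks and leptons}

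The couplings of the new bosons depend on which fermions stay light. In
all our models the unbroken group is the SM group, up to a center that
acts trivially. This has two consequences.

First, the chosen vacuum $\phi_0$ can be made the absolute minimum of a
gauge-invariant polynomial potential. The real polynomial invariants of a
compact group have finitely many generators $J_a$, and these separate
orbits. The potential $\sum_a(J_a(\phi)-J_a(\phi_0))^2$ therefore
vanishes only on the orbit of $\phi_0$.

Second, every SM-invariant fermion mass matrix arises from a
gauge-invariant interaction polynomial in the scalars and their
conjugates. Such a matrix is fixed by the stabilizer of $\phi_0$, so it
extends to a continuous covariant function on the orbit. Approximate this
function uniformly by polynomials and average over the gauge group. The
matrix is then a limit of values at $\phi_0$ of covariant polynomials.
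Those values form a finite-dimensional linear space, so the limit is one
of them.

When all fields are ordinary, the self-conjugate fermion multiplets are
$(1,1)_0$, $(1,3)_0$ and $(8,1)_0$, and these admit Majorana masses. We
may therefore select any three families inside ${\cal R}_F$ and give mass
to everything else. The interactions used for this and for the potential
need not be renormalizable, and they go beyond those inherited from the
${\cal N}=4$ theory. Some such addition is unavoidable, in the earlier
quiver models as well as ours, because couplings built from traces alone
leave extra doublets massless \cite{B06}.

In (\ref{m36}) and (\ref{m46}), select the three $q_L$ from the two
arrows $1\to5$ and the arrow $1\to4$. Select the three $u^c$ and $d^c$
from the two arrows $2\to0$ and the arrow $3\to0$. Left-handed quarks
then take their color from node 1 and right-handed quarks from node 0.
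Let $g_j$ be the coupling at node $j$. For $g_0=g_1$ the massive octet is
the difference of the two color fields, and it couples purely axially
with QCD strength. It is the axigluon of \cite{FG}.

In (\ref{m46}), a single arrow $4\to2$ contains
\begin{equation}
3\,(L+b+m)\,\bar p=3\,\big[\ell+e^c+(1,1)_{-1}\big].
\end{equation}
Select these $\ell$ and $e^c$ as the light leptons. The generators of
node 4 that connect $L$ with $b$ give, in two-component notation,
\begin{equation}
{\cal L}=\frac{g_4}{\sqrt2}\sum_{k=1}^3
\Big(Y^{--}_\mu\,e_k^\dagger\bar\sigma^\mu e^c_k
+Y^-_\mu\,\nu_k^\dagger\bar\sigma^\mu e^c_k\Big)+\mbox{h.c.}
\end{equation}
The doubly charged boson thus couples to like-sign lepton pairs with full
gauge strength.

We turn to the gauge couplings. Here $T=1$, so the true hypercharges of
$C,L,p,m,b$ are $-\frac1{12},-\frac14,\frac14,-\frac34,\frac54$. The
trace of $Q^2$ is $\frac1{12}$ on a color node, $\frac{11}4$ on a node
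containing $b$, and $\frac34$ on the others. Tree-level matching to the
strong, weak and electromagnetic couplings gives
\begin{equation}
\frac1{g_s^2}=\sum_{j\in I_X}\frac1{g_j^2},\qquad
\frac1{g_w^2}=\sum_{j\in I_D}\frac1{g_j^2},\qquad
\frac1{e^2}=2\sum_j\frac{{\rm Tr}_{V_j}Q^2}{g_j^2}.
\label{match}
\end{equation}
In (\ref{m46}), $\sin^2\theta_W=e^2/g_w^2$ can take any positive value
below $2/3$. The condition $\sin^2\theta_W<1/4$, which confines the
minimal 331 model to scales below about 4 TeV \cite{CFH,MRP}, does not
arise. Equal couplings in (\ref{m46}), however, would give the
unacceptable value $6/43$.

A larger quiver does much better with a single coupling. Take $n=10$ and
$A_\mu=(4,4,5,7)$, which again has two scalars between $j$ and $j+1$ and
one between $j$ and $j+2$. Assign
\begin{equation}
SU(4)^{10}:\qquad
\begin{array}{ll}
V_0=V_1=C+p, & V_2=V_3=V_6=3p+m,\\
V_7=V_8=L+b+m,\quad & V_4=V_5=V_9=L+2p .
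\end{array}
\end{equation}
Thus $I_X=\{0,1\}$, $I_D=\{4,5,7,8,9\}$ and $I_E=\{7,8\}$. The nonzero
values of $\nu$ are $\nu(4)=-\nu(6)=2$ and $\nu(7)=-\nu(3)=1$. Listing
the contribution of each node in the first argument,
\begin{equation}
\omega(I_X,I_D)=3+0,\quad \omega(I_X,I_E)=1-1,\quad
\omega(I_D,I_E)=1-1+0+0+0 ,
\end{equation}
so there are three families.

Tie the pairs 0--1, 2--3, 4--5 and 7--8 block by block. Tie all the $p$
blocks together with the scalars on 1--2, 0--2, 3--4, 5--6 and 9--0, in
the manner used for (\ref{m46}). Tie $L$ across 5--7 and 8--9, and $m$
across 6--7. The determinants at nodes 2 and 6 give the two groups of $m$
blocks the same phase, and we recover (\ref{stab}). The model is
admissible.

For light fermions select leptons from $8\to2$, quark doublets from
$0\to4$ and $0\to5$, and antiquarks from $6\to1$ and $7\to1$. This again
gives an axigluon, and bileptons that couple to like-sign leptons. With
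all ten couplings equal, (\ref{match}) yields
\begin{equation}
\frac{\alpha_3}{\alpha_2}=\frac52,\qquad
\sin^2\theta_W=\frac{5}{2\left(2\cdot\frac1{12}+6\cdot\frac34
+2\cdot\frac{11}4\right)}=\frac{15}{61}\simeq0.246 .
\end{equation}
Frampton observed that SM running gives $\alpha_3/\alpha_2\simeq5/2$ and
$\sin^2\theta_W\simeq1/4$ near 4 TeV, and the idea of using two color
nodes and five weak nodes comes from his $SU(3)^{12}$ model \cite{F02}.
Our values agree with these to within two percent. Threshold corrections
from the many heavy states could be larger than that. We have not
computed them, nor examined flavor or collider limits on these models.

In conclusion, the two signals proposed in \cite{F13} point to different
quivers. An axigluon is possible for $N=3$, starting with six nodes in
the ${\cal N}=0$ cyclic orbifolds. A vector bilepton would exclude every
admissible $SU(3)^n$ quiver. The smallest ${\cal N}=0$ cyclic orbifold
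that accommodates it has gauge group $SU(4)^6$, and that model contains
an axigluon as well.

\end{document}
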